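\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cplx}{\mathrm{cplx}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\QBF}{\mathrm{QBF}}
\newcommand{\Opt}{\mathsf{opt}}
\newcommand{\Read}{\mathsf{read}}
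\newcommand{\Atmost}{\mathsf{atmost}}
\newcommand{\Atleast}{\mathsf{atleast}}

\begin{document}
\title{Deep neural networks and the curse of dimensionality\\ for optimal multiple stopping problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether deep ReLU neural networks can solve optimal multiple stopping problems with a number of parameters that is polynomial jointly in the dimension, the number of dates, the number of rights and the inverse accuracy. We prove that this is possible if and only if $\PSPACE\subseteq\Ppoly$, an inclusion that is widely believed to be false. The result applies to value functions and to exercise strategies, and it allows networks of arbitrary depth with exponentially large weights. The obstruction is already present at a fixed accuracy, for a stationary Gaussian factor process and for prices that are affine in a single factor at each date. It occurs for three standard kinds of contract: swing options with volume caps alternating between one and two and a one-day pause after each exercise, contracts with a start-up cost, and contracts with deterministic, date-dependent refraction periods. Approximate pricing of these contracts is $\PSPACE$-hard, also in the Black--Scholes model with time-dependent volatilities.
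\end{abstract}

\section{Introduction}\label{sec:intro}

Deep learning has become a standard tool for high-dimensional problems in mathematical finance and stochastic control. Its theoretical support comes largely from expressivity results. These show that if the data of a problem are represented by small neural networks, then its solution can be approximated by networks whose size is polynomial in the dimension $d$ and the inverse accuracy $\varepsilon^{-1}$. Such results are available for European options (\cite{GHJW}), for semilinear heat equations (\cite{HJKN}) and for certain Bellman equations (\cite{JKK}). \cite{Gonon} proved one for optimal stopping problems in discrete time. There the number of dates $T$ is fixed, and the exponents in the size bound depend on it.

Many contracts, in particular in energy markets, carry a large number of exercise rights and a large number of exercise dates. Their prices are values of optimal multiple stopping problems. We refer to \cite{CT} for swing options with refraction periods, to \cite{CIJ} and \cite{BSZ} for general refraction periods and volume constraints, and to \cite{CL} for storage with switching costs. Following the success of deep optimal stopping (\cite{BCJ}), neural network methods for multiple stopping and switching have been developed by \cite{DM}, \cite{EM}, \cite{BCN} and \cite{LT}. The dynamic programming equation for such a contract is very close to the one for a single stopping time. The holder does not influence prices, and only needs to keep track of the remaining rights and of the last exercise. One may therefore hope for an expressivity theorem in which the dependence on $T$ is polynomial as well.

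We show that no such theorem holds, unless every problem solvable in polynomial space has Boolean circuits of polynomial size. The conclusion does not come from complicated data. In our examples the factors follow a linear Gaussian recursion and the prices are affine, so that the dynamics and the rewards are networks without hidden layers. Nevertheless, a small network that approximates the value function, or that implements an almost optimal strategy, would yield small circuits for deciding quantified Boolean formulas. Conversely, if such circuits exist, then so do the networks. The complexity-theoretic hypothesis is therefore necessary as well as sufficient.

Lower bounds for shallow networks are proved in \cite{GIJK}, and \cite{VRPS} relate lower bounds for deep ReLU networks to circuit complexity. The $\PSPACE$-hardness of decision problems under uncertainty goes back to \cite{Papa}. See \cite{DS} for multistage stochastic programs, \cite{PPSW} for online matching and, closest to our subject, \cite{BP} for options with unboundedly many layers of compounding. As far as we know, such results rely on exponentially many controlled states, on exponentially high accuracy, or on data specified by general programs. Here the controlled state takes polynomially many values, the accuracy is fixed while all coefficients are polynomially bounded, and the price process is Gaussian. On the positive side, \cite{GC} approximate single stopping problems to any fixed accuracy in polynomial time.

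Our proof starts from the interactive proofs for $\PSPACE$ of \cite{LFKN}, \cite{Shamir} and \cite{Shen}. The new step is to make the holder of a contract carry out both sides of such a proof. The number of remaining rights serves as the memory of the verifier, and the signs of Gaussian factors serve as its coins. Exercise constraints force the number of rights to move in prescribed jumps. Rare price spikes make it costly to hold too many or too few rights at prescribed dates, and this is enough to enforce an arbitrary computation.

Section~\ref{sec:prelim} introduces multiple stopping problems, networks and circuits. Section~\ref{sec:results} states the lower bound (Theorem~\ref{thm:lower}), the equivalence (Theorem~\ref{thm:main}) and the consequences for pricing and for Black--Scholes models. All proofs are in Section~\ref{sec:proofs}.

\subsection{Notation}
We write $\gamma_d$ for the standard Gaussian measure on $\R^d$, $\|\cdot\|$ for the Euclidean norm and $x^+=\max(x,0)$, and we set $[N]=\{0,\ldots,N-1\}$. The symbol $\poly(\cdot)$ stands for a quantity bounded by a fixed polynomial in its arguments. The polynomial may change from line to line.

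\section{Preliminaries}\label{sec:prelim}

\subsection{The optimal multiple stopping problem}
An \emph{exercise rule} consists of a horizon $T\in\N$, a number of rights $L\in\N$, volume caps $v_t\in\{1,2\}$ and refraction periods $\delta_t\in\{1,\ldots,T\}$ for $t=1,\ldots,T$, and a start-up cost $c\ge0$. Let $(Z_t)_{t=1}^T$ be an integrable price process, adapted to a given filtration. A \emph{strategy} is an adapted process $a=(a_t)_{t=1}^T$ such that
\[
a_t\in\{0,\ldots,v_t\},\qquad \sum_{t=1}^Ta_t\le L,\qquad a_t>0\ \Longrightarrow\ a_s=0\ \text{ for } t<s<t+\delta_t .
\]
Thus $a_t$ rights are exercised at date $t$, and $\delta_t=1$ imposes no waiting. With $a_0=0$, the reward of $a$ is
\begin{equation}\label{eq:reward}
R(a)=\sum_{t=1}^Ta_tZ_t-c\sum_{t=1}^T\one_{\{a_t>0,\ a_{t-1}=0\}},
\end{equation}
and the value of the problem is $\sup_a\E[R(a)]$. We single out three types of exercise rule.
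\begin{itemize}
\item[(A)] \emph{Volume constraints and constant refraction:} $v_t=1$ for odd $t$, $v_t=2$ for even $t$, $\delta_t=2$ for all $t$, and $c=0$.
\item[(B)] \emph{Start-up cost:} $v_t=\delta_t=1$ for all $t$, and $c>0$.
\item[(C)] \emph{Date-dependent refraction:} $v_t=1$ for all $t$, and $c=0$.
\end{itemize}
Decisions before date $t$ affect the future only through the \emph{holder's state} $(\ell,w,e)$. Here $\ell$ is the number of remaining rights, $w$ is the number of dates from $t$ on that are still blocked, and $e=\one_{\{a_{t-1}>0\}}$.

\subsection{Deep neural networks}
A deep neural network $\psi$ is a composition of affine maps, with the ReLU function $\varrho(x)=x^+$ applied componentwise between consecutive maps. As in \cite{Gonon}, $\mathrm{size}(\psi)$ is the number of non-zero weights and biases. We let $\cplx(\psi)$ be the least $s\in\N$ such that $\mathrm{size}(\psi)\le s$ and all weights and biases have modulus at most $2^s$. There is no separate restriction on the depth.

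\subsection{Boolean circuits}
$\PSPACE$ is the class of languages decidable in polynomial space, and $\Ppoly$ is the class of languages decided by Boolean circuits of polynomial size. Let $\QBF_k\colon\{0,1\}^k\to\{0,1\}$ be the indicator of the strings of length $k$ that encode a true quantified Boolean formula. This problem is $\PSPACE$-complete (\cite{SM}). Hence $\PSPACE\subseteq\Ppoly$ if and only if $\QBF_k$ has circuits of size $\poly(k)$. The inclusion would give polynomial-size circuits for every problem in $\mathsf{NP}$ and would collapse the polynomial hierarchy. We refer to \cite{AB} for these facts.

\section{DNN Approximations for Optimal Multiple Stopping Problems}\label{sec:results}

\subsection{Basic framework}
We work with a very simple model, since this makes a lower bound stronger.

\begin{assumption}\label{ass:model}
Let $Y_1,\ldots,Y_T$ be independent standard normal variables. The $\R^d$-valued factor process satisfies
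\[
X_0=x,\qquad X_t=(Y_t,X_{t-1,1},\ldots,X_{t-1,d-1}),
\]
and generates the filtration. The prices are $Z_t=m_t+\langle b_t,X_t\rangle$ with $m_t\in\R$ and $b_t\in\R^d$.
\end{assumption}

The process $X$ is a vector autoregression with stationary law $\gamma_d$. A \emph{contract} $\Cc$ consists of an exercise rule, a dimension $d$ and the coefficients $(m_t,b_t)$. Its value function is $V_\Cc(x)=\sup_a\E_x[R(a)]$, and we set
\[
|\Cc|=d+T+L+c+\max_t\,(|m_t|+\|b_t\|).
\]

Networks can be used in two ways. A network $\psi\colon\R^d\to\R$ is an \emph{$\varepsilon$-value network} for $\Cc$ if
\[
\left(\int_{\R^d}|V_\Cc(x)-\psi(x)|^2\,\gamma_d(dx)\right)^{1/2}\le\varepsilon .
\]
A network $\psi\colon\R^{d+4}\to\R$ defines a randomized strategy. At date $t$, let $u_t$ be the projection of $\psi(X_t,t,\ell,w,e)$ onto $[0,\min(v_t,\ell)\one_{\{w=0\}}]$, and exercise $a_t=\lfloor u_t+U_t\rfloor$ rights. Here the $U_t$ are uniform on $[0,1)$ and independent of each other and of $X$. Denote the expected reward by $V_\Cc^\psi(x)$. Conditioning on $(U_t)$ shows that $V_\Cc^\psi\le V_\Cc$. We call $\psi$ an \emph{$\varepsilon$-strategy network} for $\Cc$ if
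\[
\int_{\R^d}\big(V_\Cc(x)-V^\psi_\Cc(x)\big)\,\gamma_d(dx)\le\varepsilon .
\]

\subsection{Main results}

\begin{theorem}\label{thm:lower}
Fix one of the types (A), (B), (C). There exist $q>0$ and contracts $\Cc_k$, $k\ge2$, of this type which satisfy Assumption~\ref{ass:model} and have the following properties.
\begin{itemize}
\item[(i)] The dimension $d_k$ and the horizon $T_k$ satisfy $\max(k,T_k)\le d_k\le|\Cc_k|\le k^q$, and every $b_t$ has at most one non-zero entry.
\item[(ii)] If $\psi$ is a $1$-value network or a $1$-strategy network for $\Cc_k$, then $\QBF_k$ has a Boolean circuit of size at most $(k+\cplx(\psi))^q$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{subsec:prooflower}. Together with a converse, proved in Section~\ref{subsec:proofmain}, it yields our main result.

\begin{theorem}\label{thm:main}
Fix one of the types (A), (B), (C) and consider contracts of this type under Assumption~\ref{ass:model}. The following statements are equivalent.
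\begin{itemize}
\item[(i)] There exist $\kappa,\mathfrak q,\mathfrak r\ge0$ such that, for every contract $\Cc$ and every $\varepsilon\in(0,1]$, there is an $\varepsilon$-value network $\psi$ with $\cplx(\psi)\le\kappa|\Cc|^{\mathfrak q}\varepsilon^{-\mathfrak r}$.
\item[(ii)] The same holds for $\varepsilon$-strategy networks.
\item[(iii)] $\PSPACE\subseteq\Ppoly$.
\end{itemize}
\end{theorem}

\begin{remark}
The dynamics and rewards of the contracts $\Cc_k$ are affine, with coefficients polynomial in $d_k$. They thus obey the approximation, Lipschitz and moment bounds required in \citet[Assumptions 1 and 2]{Gonon}. Yet, unless $\PSPACE\subseteq\Ppoly$, no bound $\cplx(\psi)\le\kappa d_k^{\mathfrak q}$ is possible, even for $\varepsilon=1$. If for some $\alpha>0$ the functions $\QBF_k$ need circuits of size $2^{k^\alpha}$ for infinitely many $k$, then Theorem~\ref{thm:lower} gives $\cplx(\psi)\ge2^{d_k^\beta}$ for some $\beta>0$ and infinitely many $k$.
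\end{remark}

\subsection{Approximate pricing}
The same construction limits all pricing algorithms, whether or not they use networks.

\begin{corollary}\label{cor:pricing}
Fix one of the types (A), (B), (C). Given a contract $\Cc$ with rational data satisfying Assumption~\ref{ass:model} and a point $x\in\{-1,1\}^d$, it is $\PSPACE$-hard to compute $V_\Cc(x)$ up to an additive error of $1$. This holds even if $|\Cc|$ is bounded by a polynomial in $d$.
\end{corollary}

In particular, there is no Monte Carlo method with cost polynomial in $|\Cc|$ and $\varepsilon^{-1}$, unless $\PSPACE=\mathsf{BPP}$.

\subsection{Black--Scholes models}
Now replace the factors in Assumption~\ref{ass:model} by asset prices
\begin{equation}\label{eq:BS}
X_0=x,\qquad X_{t,i}=X_{t-1,i}\exp\big(\sigma_{t,i}Y_{t,i}-\sigma_{t,i}^2/2\big),
\end{equation}
with independent standard normal $Y_{t,i}$ and deterministic volatilities $\sigma_{t,i}\in\{0,1\}$. The volatilities are part of the contract data.

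\begin{corollary}\label{cor:BS}
Fix one of the types (A), (B), (C), and consider contracts in the model \eqref{eq:BS} for which each $Z_t$ is an affine function of a single asset. Then Corollary~\ref{cor:pricing} holds with $x\in\{\frac12,1,\frac32\}^d$. Moreover, if each such contract admits a network $\psi$ with $\cplx(\psi)\le\poly(|\Cc|)$ and $|V_\Cc-\psi|\le1$ on $[\frac12,\frac32]^d$, then $\PSPACE\subseteq\Ppoly$.
\end{corollary}

For types (A) and (C) it never pays to exercise at a negative price. One may then replace $Z_t$ by $Z_t^+$, so that each right is a fixed payment or a multiple of a call or put on one asset.

\begin{remark}
The argument needs many rights and one of the features (A), (B), (C). It says nothing about single stopping, or about contracts with unit caps, constant refraction and $c=0$. It also needs factors that are revealed at one date and remain observable afterwards, so it does not cover time-homogeneous exponential L\'evy models.
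\end{remark}

\section{Proofs}\label{sec:proofs}

The reduction has three stages. Section~\ref{subsec:games} describes a language in $\PSPACE$ by a game with polynomially many states. Section~\ref{subsec:counter} simulates the game by a single increasing counter. Section~\ref{subsec:contracts} turns the counter into the number of exercised rights. Section~\ref{subsec:aux} collects auxiliary results on circuits, and the last two subsections complete the proofs.

\subsection{Survival games}\label{subsec:games}

A \emph{survival game} uses bits $\xi_1,\xi_2,\ldots$. The first $n$ bits form the input, and the others are independent fair coins. The game has a state space $[N]$, initial state $0$ and steps $s=1,\ldots,S$. Step $s$ is specified by an index $i(s)$ and by sets $\Gamma_s(\sigma,\beta)\subseteq[N]$ for $\sigma\in[N]$ and $\beta\in\{0,1\}$. In this step the player is shown $\xi_{i(s)}$ and then moves from the current state $\sigma$ to a state of her choice in $\Gamma_s(\sigma,\xi_{i(s)})$. She loses if this set is empty, and she \emph{survives} if she completes all steps. A coin is unknown to her until it is first shown, and the same bit may be shown many times.

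The next lemma is a form of the theorem $\mathsf{IP}=\PSPACE$. The observation that the verifier needs only logarithmic space if it can reread its coins is due to \cite{Shamir}. We give a proof using the protocol of \cite{Shen}.

\begin{lemma}\label{lem:game}
Let $\Lc\in\PSPACE$. For every $n\in\N$ one can construct in time $\poly(n)$ a survival game with $N,S\le\poly(n)$ and the following property. On an input $z\in\Lc\cap\{0,1\}^n$ the player can survive surely. On an input $z\in\{0,1\}^n\setminus\Lc$ every strategy survives with probability at most $1/2$.
\end{lemma}

\begin{proof}
The proof that QBF is $\PSPACE$-complete (\cite{SM}, see also \citet[Section 4.2]{AB}) constructs in polynomial time a formula
\[
\Phi(z)=\mathsf Q_1y_1\cdots\mathsf Q_my_m\ \phi(z,y),\qquad \mathsf Q_i\in\{\exists,\forall\},
\]
with $\phi$ in conjunctive normal form, which is true for $z\in\{0,1\}^n$ exactly if $z\in\Lc$. We may assume that each quantified variable occurs at most three times in $\phi$. Indeed, replace the $r$ occurrences of a variable $y$ by new, innermost existential variables $y^{1},\ldots,y^{r}$, and add the clauses $y\Rightarrow y^1$, $y^1\Rightarrow y^2$, \ldots, $y^r\Rightarrow y$.

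Let $K=m+m(m+1)/2$ and let $\F$ be a field with $2^l$ elements, where $6K\le2^l<12K$. For fixed $z$, read a negated variable $\neg y$ as $1-y$ and put
\[
P_K(y)=\prod_{\text{clauses}}\Big(1-\prod_{\text{literals } \zeta \text{ of the clause}}(1-\zeta)\Big)\in\F[y_1,\ldots,y_m].
\]
For a polynomial $P$ and a variable $y_i$, let $P^0$ and $P^1$ be obtained by substituting $0$ and $1$ for $y_i$. Define
\begin{equation}\label{eq:operators}
\forall_iP=P^0P^1,\qquad \exists_iP=1-(1-P^0)(1-P^1),\qquad \Lambda_iP=(1-y_i)P^0+y_iP^1 .
\end{equation}
Let $O_1,\ldots,O_K$ be the list
\[
\mathsf Q_1,\Lambda_1,\ \mathsf Q_2,\Lambda_1,\Lambda_2,\ \ldots,\ \mathsf Q_m,\Lambda_1,\ldots,\Lambda_m,
\]
where $\mathsf Q_i$ acts on $y_i$, and set $P_{j-1}=O_jP_j$. The operators $\Lambda_i$ do not change values at Boolean points, so the constant $P_0$ is the truth value of $\Phi(z)$. The polynomial $P_K$ has degree at most three in each variable. The $\Lambda_i$ do not increase these degrees, and each quantifier is applied to a multilinear polynomial. Hence every $P_j$ has degree at most three in each variable.

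The protocol maintains a claim $v\in\F$, initially $1$, and an assignment $r$ of field elements to the variables treated so far. In round $j=1,\ldots,K$, let $y_i$ be the variable on which $O_j$ acts. The player names a univariate polynomial $p$ of degree at most three. She loses unless $v$ equals the expression for $O_j$ in \eqref{eq:operators} with $p(0),p(1),r_i$ in place of $P^0,P^1,y_i$. Then $r_i$ is set to a uniform field element given by $l$ new coins, and $v$ is replaced by $p(r_i)$. After round $K$ she loses unless $v=P_K(r)$.

Let $p_j$ be the restriction of $P_j$ to the variable $y_i$, the other variables being fixed according to $r$. If $P_0=1$, then naming $p_j$ in each round passes all tests. Suppose that $P_0=0$. If $v\ne P_{j-1}(r)$ before round $j$ and the test is passed, then $p\ne p_j$. So $v\ne P_j(r)$ after the round, except with probability at most $3/2^l$. The player therefore survives with probability at most $3K/2^l\le1/2$.

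It remains to count states. The assignment $r$ need not be stored, since the current value of $r_i$ can be reloaded from coins whose indices are known in advance. A round needs $v$, the four coefficients of $p$ and one buffer, which is filled bit by bit. The final evaluation of $P_K(r)$ needs $v$, two running products and the buffer. Thus $N=2^{6l}\le\poly(n)$ states suffice. The schedule of these operations is deterministic and has polynomial length. Steps that need no bit show $\xi_1$ and ignore it.
\end{proof}

\subsection{Counter programs}\label{subsec:counter}

A \emph{counter program} uses bits $\xi_i$ as above and one integer counter $u$, initially $0$. It is a list of instructions of the following four kinds, with integers $w\ge1$ and $h\ge0$:
\begin{itemize}
\item $\Opt(w)$: the player chooses whether to add $w$ to $u$;
\item $\Read(i,w)$: the player is shown $\xi_i$, and $w\xi_i$ is added to $u$;
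\item $\Atmost(h)$: the player loses unless $u\le h$;
\item $\Atleast(h)$: the player loses unless $u\ge h$.
\end{itemize}
We call the first two kinds \emph{moves} and the last two \emph{checks}. There is no branching: the same instructions are executed whatever the value of $u$.

\begin{lemma}\label{lem:counter}
Lemma~\ref{lem:game} holds with a counter program in place of the survival game. The length of the program and all numbers $w,h$ in it are at most $\poly(n)$.
\end{lemma}

\begin{proof}
We simulate the game step by step. Before step $s$, the state $\sigma$ is represented by $u=o+N\sigma$, where $o=(s-1)(2N^2+N)$. Put $D=o+2N^2$.

\textbf{1. Reading the bit:} Execute $\Read(i(s),N^2)$. Now $u=o+N\tau_0$, where $\tau_0=\sigma+N\xi_{i(s)}\in[2N]$. We write $\Gamma(\sigma+N\beta)$ for $\Gamma_s(\sigma,\beta)$.

\textbf{2. Choosing the next state:} For $\tau=0,\ldots,2N-1$, in this order, perform the following pass. For every $\sigma'\in\Gamma(\tau)$ execute
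\[
\Opt(D+\sigma'-o-N\tau),\qquad \Atmost(D+N-1),
\]
and end the pass with $\Atleast(o+N\tau+1)$. All the offered jumps have size at least $N$.

A jump in a pass $\tau<\tau_0$ leads to $D+\sigma'+N(\tau_0-\tau)\ge D+N$ and loses, whereas not jumping passes all checks. In pass $\tau_0$ the player must jump because of the last check, and a jump takes her to $D+\sigma'$ with $\sigma'\in\Gamma(\tau_0)$. Any further jump, in this or a later pass, leads to $u\ge D+N$ and loses. Not jumping again passes all remaining checks. So the surviving plays end exactly at the values $D+\sigma'$ with $\sigma'\in\Gamma(\tau_0)$.

\textbf{3. Restoring the spacing:} Let $o'=D+N$. For $j=0,\ldots,N-1$, in this order, execute
\[
\Opt(N+(N-1)j),\qquad \Atmost(o'+Nj),\qquad \Atleast(D+j+1).
\]
The $j$-th jump takes $D+j$ to $o'+Nj$. It takes every larger value above $o'+Nj$, which loses. A counter at $D+\sigma'$ therefore cannot jump for $j<\sigma'$, must jump for $j=\sigma'$, and cannot jump afterwards. This play passes all checks and ends at $o'+N\sigma'$, which represents $\sigma'$ before step $s+1$.

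Surviving plays of the program thus correspond to surviving plays of the game, and the player has the same information in both. The length of the program and all numbers in it are $O(SN^2)$.
\end{proof}

\subsection{From counter programs to contracts}\label{subsec:contracts}

A \emph{block} is a set of consecutive dates that begins on an odd date. A \emph{pattern} $A$ on a block is a choice of exercise volumes that respects the caps and refraction periods within the block, and $|A|$ is its total volume. Given deterministic numbers on the block, called \emph{premia}, the \emph{net premium} of $A$ is the reward \eqref{eq:reward} computed on the block alone, with the premia as prices. The next lemma is the only place where the three types are treated differently.

\begin{lemma}\label{lem:block}
Let $1\le w\le W$ be integers, and let $c=W$ in the case of type (B). For each type there exist a block of at most $2w+3$ dates, premia in $[0,W+1]$, refraction periods in the case of type (C), and two patterns $A^0,A^1$ with the following properties.
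\begin{itemize}
\item[(i)] $|A^1|=|A^0|+w$.
\item[(ii)] $A^0$ and $A^1$ have the same net premium $\mu\ge0$, and every other pattern has net premium at most $\mu-1$.
\item[(iii)] The cap on the first date is one, and exactly one of $A^0,A^1$ exercises on that date.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Type (A):} Take $2w+3$ dates. Let the premium be $1$ on the even dates and on the two end dates, and $2$ on the other odd dates. The net premium of a pattern is then the integer
\[
\sum\Big(\frac{a_t}{v_t}+\frac{a_{t+1}}{v_{t+1}}\Big),
\]
where the sum runs over the $2w+2$ pairs of adjacent dates. By refraction, each term is at most one. All terms equal one only for full exercise on all odd dates, which we call $A^0$, or on all even dates, which we call $A^1$. Their volumes are $w+2$ and $2w+2$.

\textbf{Type (B):} Take $w$ dates with premium $c/w$ each. Let $A^0$ never exercise and let $A^1$ always exercise. Both have net premium $0$. Every other pattern pays at least one start-up cost and misses at least one date, so its net premium is at most $-c/w\le-1$.

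\textbf{Type (C):} Take $w+2$ dates. The first has premium $w+1$ and refraction period $w+2$. The others have premium $1$ and refraction period $1$. Let $A^0$ exercise on the first date only, and let $A^1$ exercise on all other dates. Both have net premium $w+1$, and every other pattern exercises on a proper subset of the dates of $A^1$.
\end{proof}

We set $\chi=1$ if $A^1$ exercises on the first date, and $\chi=-1$ otherwise. This sign depends only on the type.

To treat the Gaussian and the Black--Scholes model together, let $\varphi(y)=y$ or $\varphi(y)=e^y-1$. For $x\in\R^n$ define
\[
G_{1-i}=x_i\quad(i=1,\ldots,n),\qquad G_t=\varphi(Y_t)\quad(t\ge1),
\]
and use the filtration generated by $(Y_t)$. In both cases $G_1$ has the same sign as $Y_1$, its density is bounded by one, and $\E[(\pm G_1)^+]\le2$.

\begin{proposition}\label{prop:gap}
Fix $\Lc\in\PSPACE$, the function $\varphi$ and one of the three types. For each $n\in\N$ there is an exercise rule of this type with $T,L,c\le\poly(n)$ for which the following holds. For every integer $\lambda\ge16T$ there are prices and a function
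\[
Z_t=m_t+\beta_tG_{j(t)}\quad\text{with }-n<j(t)\le t,\qquad H(x)=C+\lambda\sum_{i=1}^nr_i\,(\chi x_i)^+,
\]
whose coefficients $m_t,\beta_t,C,r_i$ are bounded by $\poly(n,\lambda)$, such that the value $V(x)$ satisfies
\begin{equation}\label{eq:gap}
H(x)-V(x)\le\tfrac18\quad\text{if }z\in\Lc,\qquad H(x)-V(x)\ge\tfrac38\quad\text{if }z\notin\Lc .
\end{equation}
Here $x\in\R^n$ is any point with $\lambda^{-1}\le|x_i|\le\lambda$ for all $i$, and $z=(\one_{\{x_i>0\}})_{i=1}^n$. The exercise rule and the indices $j(t)$ can be computed in time $\poly(n)$, and the coefficients can be computed to accuracy $\eta$ in time $\poly(n,\lambda,\eta^{-1})$.
\end{proposition}

The idea behind the checks is as follows. Suppose that with tiny probability the holder may sell up to $k$ rights at a price so high that its expected positive part is one. This hardly affects the rest of the contract, but it adds $\min(y,k)$ to the expected reward of a holder with $y$ rights. Up to a constant, this is a penalty for $y<k$. Up to a linear function of $y$, which can be absorbed into earlier prices, it is a penalty for $y>k$.

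\begin{proof}
\textbf{1. The calendar:} Take the counter program of Lemma~\ref{lem:counter} and let $W$ be its largest jump. To each move $e$ with jump $w$ assign the block of Lemma~\ref{lem:block}, with patterns $A_e^0,A_e^1$ and maximal net premium $\mu_e$. Let $h_e$ be the threshold of a check $e$, and set
\[
L=1+\sum_{\text{moves }e}|A^1_e|+\max_{\text{checks }e}h_e,\qquad B_e=\sum_{\text{moves }e'<e}|A^0_{e'}|,\qquad k_e=L-B_e-h_e .
\]
Then $1\le k_e\le L$. To the check $e$ assign a block of $2k_e-1$ dates. Its $k_e$ odd dates are called \emph{spike dates}, and its even dates are called \emph{idle}. Arrange the blocks in the order of the program. After each block insert one or two further idle dates, so that the next block begins on an odd date. For type (C), all refraction periods not yet specified equal one. This defines an exercise rule with $T,L,c\le\poly(n)$.

\textbf{2. The prices:} We attach a variable $G^{(i)}$ to each bit and put $\xi_i=\one_{\{G^{(i)}>0\}}$. For an input bit, $G^{(i)}=x_i$. For a coin, $G^{(i)}=G_t$, where $t$ is the first date of the first block that reads it.

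Let $p\in(0,\frac12]$ be a number to be chosen in Step 6. Define $\theta\ge0$ by $\P(G_1>\theta)=p$, and let $K=1/\E[(G_1-\theta)^+]$. Markov's inequality gives $\theta\le2/p$. The density bound gives $\P(G_1>\theta+s)\ge p-s$ for $s\ge0$, and hence $K\le2/p^2$. The prices are as follows.
\begin{itemize}
\item On an idle date the price is $-c$.
\item On the block of a move $e$ the price is the premium plus $\pi_e$, where $\pi_e$ is the number of $\Atleast$ instructions after $e$. If $e$ is $\Read(i,w)$, then $\lambda\chi G^{(i)}$ is added on the first date of the block.
\item On all spike dates of a check $e$ the price is $P_e=K(G_t-\theta)$, where $t$ is the first date of its block.
\end{itemize}
The variables $P_e$ are independent of each other and of all $G^{(i)}$, and each $P_e$ is independent of the information available before its block. Moreover, $\P(P_e>0)=p$ and $\E[P_e^+]=1$.

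\textbf{3. An upper bound for every strategy:} Cancelling an exercise on an idle date preserves all constraints. It saves at least $c$ and creates at most one additional start-up. We may thus restrict attention to strategies that never exercise on idle dates. Their reward is a sum over blocks.

For such a strategy $a$, let $R_e$ be the reward in the block of a move $e$. Let $N_e$ be the number of rights exercised in the blocks of all moves before instruction $e$. In the block of a check $e$ at most $\min(L-N_e,k_e)$ rights are exercised, so the reward there is at most $P_e^+\min(L-N_e,k_e)$. Since $P_e$ is independent of $N_e$, we obtain
\begin{equation}\label{eq:ideal}
\E[R(a)]\le\E[\widetilde R(a)],\qquad \widetilde R(a)=\sum_{\text{moves }e}R_e+\sum_{\text{checks }e}\min(L-N_e,k_e).
\end{equation}

\textbf{4. Rewriting the bound:} Put $u_e=N_e-B_e$. For a check $e$ we have
\begin{equation}\label{eq:min}
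\min(L-N_e,k_e)=k_e-(u_e-h_e)^+=L-N_e-(h_e-u_e)^+ .
\end{equation}
We use the first expression if $e$ is an $\Atmost$ instruction and the second if it is an $\Atleast$ instruction. In either case let $\Delta_e$ denote the positive part that is subtracted.

For a move $e$, let $A_e$ be the pattern played. Set $M_e=\mu_e$ for an $\Opt$ instruction and $M_e=\mu_e+\lambda(\chi G^{(i)})^+$ for $\Read(i,w)$. Define $\Delta_e$ by
\[
R_e=\pi_e|A_e|+M_e-\Delta_e .
\]
By Lemma~\ref{lem:block}, $\Delta_e\ge1$ if $A_e\notin\{A^0_e,A^1_e\}$. For an $\Opt$ instruction, $\Delta_e=0$ on both $A_e^0$ and $A_e^1$. For $\Read(i,w)$, the choice of $\chi$ gives $\Delta_e=0$ on $A_e^{\xi_i}$ and $\Delta_e=\lambda|G^{(i)}|$ on $A_e^{1-\xi_i}$.

By the definition of $\pi_e$,
\[
\sum_{\text{moves }e}\pi_e|A_e|=\sum_{\Atleast\text{ instructions }e}N_e .
\]
This cancels the terms $-N_e$ coming from \eqref{eq:min}. Consequently
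\begin{equation}\label{eq:decomp}
\widetilde R(a)=\Xi-\Delta,\qquad \Delta=\sum_e\Delta_e\ge0,\qquad \Xi=\sum_{\text{moves }e}M_e+\sum_{\Atmost\ e}k_e+\sum_{\Atleast\ e}L .
\end{equation}
The variable $\Xi$ does not depend on the strategy. We define $H(x)=\E[\Xi]$. This function has the stated form, with $r_i$ the number of instructions that read input bit $i$. For the points $x$ under consideration, $0\le H(x)\le H^*$, where
\[
H^*=\sum_{\text{moves }e}\mu_e+TL+T\lambda^2\le\poly(n,\lambda).
\]

\textbf{5. The case $z\notin\Lc$:} Let $E$ be the event that $|G^{(i)}|\ge\lambda^{-1}$ for all bits that are read. There are at most $T$ coins, so $\P(E^c)\le2T/\lambda\le1/8$. On $E$, each $\Delta_e$ is either zero or at least one.

The strategy $a$ induces a play of the counter program, in which the player jumps at an $\Opt$ instruction $e$ exactly if $A_e=A_e^1$. Condition on $|Y_t|$ for the dates $t$ that define coins, and on $Y_t$ for all other dates. The coins remain independent and fair, and each decision is now a function of the bits read so far. By Lemma~\ref{lem:counter}, the induced play survives with probability at most $1/2$.

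On $E\cap\{\Delta<1\}$ all $\Delta_e$ vanish. Then each move uses $A_e^0$ or $A_e^1$, and each $\Read(i,w)$ uses $A_e^{\xi_i}$. By Lemma~\ref{lem:block}(i), $u_e$ is the value of the counter before instruction $e$. Since $\Delta_e=0$ also for the checks, the induced play survives. Therefore
\[
\E[\Delta]\ge\P(\Delta\ge1)\ge\tfrac12-\tfrac18=\tfrac38 .
\]
Together with \eqref{eq:ideal} and \eqref{eq:decomp}, this gives $V(x)\le H(x)-\frac38$.

\textbf{6. The case $z\in\Lc$:} Take a strategy that surely survives the counter program. Let $a^\circ$ play the corresponding patterns $A_e^0$ or $A_e^1$ in the blocks of the moves, and exercise nowhere else. The pattern is known on the first date of each block, so $a^\circ$ is adapted. It satisfies the constraints by the choice of $L$ and of the idle dates. For $a^\circ$ we have $\Delta=0$, so $\E[\widetilde R(a^\circ)]=H(x)$. Each summand of $\widetilde R(a^\circ)$ in \eqref{eq:ideal} is nonnegative and independent of the family $(P_e)$.

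Now follow $a^\circ$ up to the first check $e$ with $P_e>0$, if there is one. At that check exercise one right on each of $\min(L-N_e,k_e)$ spike dates, and never exercise again. Consider a block that is preceded by $J$ checks. Apart from start-up costs on spike dates, its expected reward is $(1-p)^J$ times the expectation of the corresponding summand of $\widetilde R(a^\circ)$. Start-up costs on spike dates total at most $cL$ and are paid with probability at most $Tp$. Hence
\[
V(x)\ge(1-p)^TH(x)-TpcL\ge H(x)-Tp\,(H^*+cL).
\]
The number $H^*$ does not depend on $p$. Choosing $p=1/(8T(H^*+cL))$ proves \eqref{eq:gap}.

With this choice, $\theta$ and $K$ are bounded by $\poly(n,\lambda)$, and so are all coefficients. The only quantities that are not explicit rational numbers are $\theta$, $K$ and $\E[(\chi G_1)^+]$. They can be computed to accuracy $\eta$ in time $\poly(n,\lambda,\eta^{-1})$ by bisection and one-dimensional quadrature.
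\end{proof}

\subsection{Auxiliary results}\label{subsec:aux}

An error bound with respect to $\gamma_d$ controls most inputs, but not all. We bridge this gap by random self-reduction. The argument is due to \cite{BF} and was used for this purpose by \cite{BFNW}.

\begin{lemma}\label{lem:average}
There exist $\Lc\in\PSPACE$, integers $n_k$ with $k\le n_k\le\poly(k)$, and numbers $\eta_k\in(0,1)$ with $\eta_k^{-1}\le\poly(k)$, such that the following holds. If a circuit of size $s$ decides $\Lc$ on all but a fraction $\eta_k$ of $\{0,1\}^{n_k}$, then $\QBF_k$ has a circuit of size $\poly(k,s)$.
\end{lemma}

\begin{proof}
Let $l$ be the least power of two with $2^l\ge k+2$, and let $\F$ be the field with $2^l$ elements. The polynomial
\[
f(y)=\sum_{z\in\{0,1\}^k}\QBF_k(z)\prod_{i=1}^k\big(y_iz_i+(1-y_i)(1-z_i)\big),\qquad y\in\F^k,
\]
extends $\QBF_k$, has degree at most $k$, and can be evaluated in space $\poly(k)$. A string of length $n_k=kl+\log_2l$ encodes a pair $(y,j)\in\F^k\times[l]$. Let it belong to $\Lc$ if the $j$-th bit of $f(y)$ is one. The lengths $n_k$ are distinct, so this defines a language in $\PSPACE$.

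Put $\eta_k=1/(3l(k+1))$. A circuit as in the statement computes $f$ on all but a fraction $l\eta_k$ of $\F^k$. Given $z$, draw $y\in\F^k$ uniformly, evaluate the circuit at $z+\tau y$ for $k+1$ distinct non-zero $\tau\in\F$, and interpolate to $\tau=0$. Each of these points is uniformly distributed, so the result is $f(z)$ with probability at least $2/3$. The majority of $O(k)$ repetitions errs with probability less than $2^{-k}$. Some fixed choice of the random bits is then correct for all $z\in\{0,1\}^k$.
\end{proof}

Next we simulate networks by circuits. Part (i) is a standard rounding argument, compare \cite{VRPS}.

\begin{lemma}\label{lem:simulate}
Let $\cplx(\psi)\le s$, $B\ge2$ and $\eta\in(0,\frac12)$. In both statements below the circuit receives the coordinates of $x$ with as many binary digits as it needs.
\begin{itemize}
\item[(i)] If $\psi\colon\R^d\to\R$, then a circuit of size $\poly(s,d,\log B,\log\eta^{-1})$ computes $\psi(x)$ up to error $\eta$ for all $x\in[-B,B]^d$.
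\item[(ii)] Let $\psi$ define a strategy for a contract $\Cc$ under Assumption~\ref{ass:model}. Then a randomized circuit of size $\poly(s,|\Cc|,B,\eta^{-1})$ computes $V^\psi_\Cc(x)$ up to error $\eta$, with probability at least $1-\eta$, for each $x\in[-B,B]^d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A unit whose incoming weights and bias all vanish is identically zero and can be deleted. At most $s$ units remain. Round the parameters and the input to $b$ binary places, and put $A=(s+1)2^{s+1}$. By induction over the units, the exact and the rounded value of the $j$-th unit are bounded by $(B+1)A^j$, and they differ by at most $2^{-b}(B+1)(2A)^j$. Thus $b=\poly(s,\log B,\log\eta^{-1})$ suffices. The rounded network can be evaluated exactly with numbers of polynomial length.

(ii) Let $\eta'\in(0,\frac12)$. By the Box--Muller formula, a circuit can use random bits to produce approximations of all $Y_t$ and $U_t$ with the following properties. The approximations are always bounded by $O(\log(T/\eta'))$, and outside an event of probability $\eta'$ they all have error at most $2^{-b}$. This takes size $\poly(T,b,\log(1/\eta'))$.

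Run the strategy on these approximations, evaluating $\psi$ up to error $\eta'$ by part (i), with $b$ large enough for this and $2^{-b}\le\eta'$. As long as the holder's states in the exact and the simulated run agree, the next decisions can differ only if $u_t+U_t$ is within $2\eta'$ of an integer. This has conditional probability at most $4\eta'$. So the two runs make the same decisions and have accurate prices outside an event of probability at most $5T\eta'$.

The exact reward is bounded by $2\sum_t|Z_t|+cT$, which has second moment $\poly(|\Cc|,B)$. The simulated reward is bounded by $\poly(|\Cc|,B)\log(1/\eta')$. By the Cauchy--Schwarz inequality, a choice $1/\eta'=\poly(|\Cc|,B,\eta^{-1})$ makes the bias at most $\eta/2$. Averaging polynomially many independent runs and applying Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} and Corollaries~\ref{cor:pricing} and~\ref{cor:BS}}\label{subsec:prooflower}

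\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{1. The contracts:} Let $\Lc$, $n=n_k$ and $\eta=\eta_k$ be as in Lemma~\ref{lem:average}. Apply Proposition~\ref{prop:gap} with $\varphi(y)=y$, and set $d=T+n$ and $\lambda=16d$. Under Assumption~\ref{ass:model} we have
\[
G_j=X_{t,\,t+1-j}\qquad\text{for }-n<j\le t\le T .
\]
So the prices of the proposition have the required form, and each depends on at most one factor. We regard $V$ and $H$ as functions on $\R^d$ that depend only on the first $n$ coordinates.

Let $\Cc_k$ be obtained by multiplying all prices and the start-up cost by $M=\lceil160/\eta\rceil$. Then $V_{\Cc_k}=MV$ and $|\Cc_k|\le\poly(k)$, which proves (i).

\textbf{2. From Gaussian to Boolean inputs:} Set $F=\psi/M$ if $\psi$ is a $1$-value network, and $F=V^\psi_{\Cc_k}/M$ if it is a $1$-strategy network. In both cases $\int|F-V|\,d\gamma_d\le1/M$, and hence
\[
\gamma_d\big(|F-V|>\tfrac1{40}\big)\le\eta/4 .
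\]
The set $\mathcal G=\{x\in\R^d:\lambda^{-1}\le|x_i|\le\lambda\text{ for all }i\}$ satisfies $\gamma_d(\mathcal G)\ge1-d(\lambda^{-1}+\lambda^{-2})\ge\frac12$. Conditionally on $\mathcal G$, the signs of $x_1,\ldots,x_n$ are uniform and independent of $(|x_1|,\ldots,|x_n|,x_{n+1},\ldots,x_d)$. We can therefore fix the latter vector so that the points $x(z)\in\mathcal G$ with sign patterns $z\in\{0,1\}^n$ satisfy
\begin{equation}\label{eq:goodz}
|F(x(z))-V(x(z))|\le\tfrac1{40}
\end{equation}
for all but a fraction $\eta/2$ of the strings $z$.

\textbf{3. The circuit:} Hard-wire sufficiently many digits of the fixed vector and of the coefficients of $H$. By Lemma~\ref{lem:simulate}, a randomized circuit of size $\poly(k,\cplx(\psi))$ computes $H(x(z))-F(x(z))$ up to error $1/20$, with failure probability at most $\eta/2$. Let it accept if the result is less than $1/4$. Since $\frac1{40}+\frac1{20}<\frac18$, it follows from \eqref{eq:gap} that the answer is correct whenever \eqref{eq:goodz} holds and the computation does not fail.

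For some fixed choice of its random bits, the circuit thus decides $\Lc$ on all but a fraction $\eta$ of $\{0,1\}^n$. Lemma~\ref{lem:average} now gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pricing}]
Apply Proposition~\ref{prop:gap} to the language QBF, with $\varphi(y)=y$ and $\lambda=16T$. Realize the prices in dimension $d=T+n$ as above, and multiply them and $c$ by $20$. For an input $z$, let $x_i=2z_i-1$ for $i\le n$ and $x_i=1$ for $i>n$. By \eqref{eq:gap}, $20H(x)-V_\Cc(x)$ is at most $5/2$ for true formulas and at least $15/2$ otherwise.

Changing each $m_t$ and each non-zero entry of $b_t$ by at most $\eta$ changes the expected reward of every strategy by $O(T\eta)$. We can therefore compute in polynomial time a contract with rational data whose value differs from $V_\Cc(x)$ by at most $1/2$. We can also compute $20H(x)$ up to error $1/2$. A price with error at most $1$ then determines $\QBF_n(z)$.
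\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BS}]
Proceed as in the previous proof, but with $\varphi(y)=e^y-1$. Use $d=n+T$ assets. The first $n$ have zero volatility and initial values $x_i=\frac12+z_i$, and we put $G_{1-i}=x_i-1\in\{-\frac12,\frac12\}$. For $j=1,\ldots,T$, asset $n+j$ has initial value one, and its volatility is one at date $j$ and zero at all other dates. The assets then generate the filtration of the variables $Y_j=Y_{j,n+j}$, and
\[
G_j=e^{Y_j}-1=e^{1/2}X_{t,n+j}-1\qquad\text{for }1\le j\le t .
\]
So each price is affine in one asset, and the previous proof applies. If a network approximates $V_\Cc$ up to error $1$ on $[\frac12,\frac32]^d$, then Lemma~\ref{lem:simulate}(i) turns it into a circuit for $\QBF_n$ of size $\poly(n,\cplx(\psi))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
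Suppose that (i) or (ii) holds. Applying it to the contracts $\Cc_k$ with $\varepsilon=1$, we obtain from Theorem~\ref{thm:lower} circuits of size $\poly(k)$ for $\QBF_k$. This is (iii). For the converse, assume (iii) and fix $\Cc$ and $\varepsilon$.

\textbf{1. Quantization:} Let $\eta\in(0,\frac12)$. Divide $\R$ into $N$ intervals of equal Gaussian measure, where $N\ge4$ is a power of two. Let $Q$ map each interval to a dyadic rational within $1/N$ of its endpoint nearest to zero. The bounded intervals have total length $O(\sqrt{\log N})$, so they contribute $O(N^{-1}\log N)$ to $\E[|Y_1-Q(Y_1)|^2]$. The two unbounded intervals contribute $O(N^{-1/2})$ by the Cauchy--Schwarz inequality. Thus $\E[|Y_1-Q(Y_1)|^2]\le\eta^2$ for some $N\le\poly(\eta^{-1})$.

Round $m_t$, $c$ and the entries of $b_t$ to dyadic rationals $\widehat m_t,\widehat c,\widehat b_t$ with error at most $\eta$. Apply $Q$ componentwise and put $\widehat Z_t=\widehat m_t+\langle\widehat b_t,Q(X_t)\rangle$. Let $\widehat R$ and $\widehat V$ be the corresponding reward and value. For every strategy,
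\[
|R(a)-\widehat R(a)|\le D:=2\sum_{t=1}^T|Z_t-\widehat Z_t|+T\eta .
\]
If $X_0$ has law $\gamma_d$, then so has each $X_t$, and $\E[D^2]^{1/2}\le\poly(|\Cc|)\,\eta$. Choose $\eta^{-1}=\poly(|\Cc|,\varepsilon^{-1})$ such that $\E[D^2]^{1/2}\le\varepsilon/4$. Then $\|V_\Cc-\widehat V\|_{L^2(\gamma_d)}\le\varepsilon/4$. Moreover, any strategy whose average loss in the rounded problem is at most $\varepsilon/2$ has average loss at most $\varepsilon$ in the original problem.

\textbf{2. Circuits for the rounded problem:} The process $Q(X_t)$ is a Markov chain with $N$ equally likely innovations at each date, where we identify $Q(X_t)$ with the vector of interval indices. So $\widehat V$ and an optimal decision are given by dynamic programming in the variables $(Q(X_t),t,\ell,w,e)$. A depth-first evaluation of this recursion has depth $T$ and involves only dyadic numbers of polynomial length. It therefore uses polynomial space.

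Consequently, each binary digit of the value and of the least optimal decision is a $\PSPACE$ predicate of these variables, the rounded contract and the list of values of $Q$. By (iii), all these digits are computed by circuits of size $\poly(|\Cc|,\varepsilon^{-1})$.

\textbf{3. From circuits to networks:} The gates AND and NOT are realized by $\varrho(y+y'-1)$ and $1-y$. These maps take values in $[0,1]$ on inputs from $[0,1]$, and such values can be passed through layers unchanged. Every circuit thus becomes a network of polynomial size with bounded weights.

To feed the circuit, we compare each coordinate $y$ of the factor with each of the $N-1$ interval endpoints $\tau$ by means of
\[
\varrho\big(M(y-\tau)\big)-\varrho\big(M(y-\tau)-1\big),
\]
where $M\ge1$. This equals $\one_{\{y>\tau\}}$ unless $y\in(\tau,\tau+1/M)$. With $M=1$ and integer thresholds, the same formula encodes the integer inputs $t,\ell,w,e$ exactly. A final affine layer converts the output digits into a number.

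If $X_0$ has law $\gamma_d$, then all comparisons at all dates are exact outside an event of probability at most $(T+1)dN/M$. When they are exact, the value network returns $\widehat V(X_0)$ and the strategy network makes the optimal decisions for the rounded problem. The output of the value network and all rounded rewards are always bounded by $\poly(|\Cc|,\varepsilon^{-1})$, with a bound that does not depend on $M$. A choice $M=\poly(|\Cc|,\varepsilon^{-1})$ therefore makes both the $L^2(\gamma_d)$-distance to $\widehat V$ and the average loss in the rounded problem at most $\varepsilon/2$. By Step 1, this proves (i) and (ii).
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem[Arora and Barak(2009)]{AB}
S.~Arora and B.~Barak.
\newblock \emph{Computational Complexity: A Modern Approach}.
\newblock Cambridge University Press, 2009.

\bibitem[Babai et~al.(1993)]{BFNW}
L.~Babai, L.~Fortnow, N.~Nisan, and A.~Wigderson.
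\newblock BPP has subexponential time simulations unless EXPTIME has publishable proofs.
\newblock \emph{Comput. Complexity}, 3:307--318, 1993.

\bibitem[Bayraktar et~al.(2022)]{BCN}
E.~Bayraktar, A.~Cohen, and A.~Nellis.
\newblock A neural network approach to high-dimensional optimal switching problems with jumps in energy markets.
\newblock arXiv:2210.03045, 2022.

\bibitem[Beaver and Feigenbaum(1990)]{BF}
D.~Beaver and J.~Feigenbaum.
\newblock Hiding instances in multioracle queries.
\newblock In \emph{Proceedings of STACS}, pages 37--48, 1990.

\bibitem[Becker et~al.(2019)]{BCJ}
S.~Becker, P.~Cheridito, and A.~Jentzen.
\newblock Deep optimal stopping.
\newblock \emph{J. Mach. Learn. Res.}, 20: Paper No.~74, 2019.

\bibitem[Bender et~al.(2015)]{BSZ}
C.~Bender, J.~Schoenmakers, and J.~Zhang.
\newblock Dual representations for general multiple stopping problems.
\newblock \emph{Math. Finance}, 25(2):339--370, 2015.

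\bibitem[Braverman and Pasricha(2014)]{BP}
M.~Braverman and K.~Pasricha.
\newblock The computational hardness of pricing compound options.
\newblock In \emph{Proceedings of ITCS}, 2014.

\bibitem[Carmona and Ludkovski(2010)]{CL}
R.~Carmona and M.~Ludkovski.
\newblock Valuation of energy storage: an optimal switching approach.
\newblock \emph{Quant. Finance}, 10(4):359--374, 2010.

\bibitem[Carmona and Touzi(2008)]{CT}
R.~Carmona and N.~Touzi.
\newblock Optimal multiple stopping and valuation of swing options.
\newblock \emph{Math. Finance}, 18(2):239--268, 2008.

\bibitem[Christensen et~al.(2012)]{CIJ}
S.~Christensen, A.~Irle, and S.~J\"urgens.
\newblock Optimal multiple stopping with random waiting times.
\newblock arXiv:1205.1966, 2012.

\bibitem[Deschatre and Mikael(2020)]{DM}
T.~Deschatre and J.~Mikael.
\newblock Deep combinatorial optimisation for optimal stopping time problems: application to swing options pricing.
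\newblock arXiv:2001.11247, 2020.

\bibitem[Dyer and Stougie(2006)]{DS}
M.~Dyer and L.~Stougie.
\newblock Computational complexity of stochastic programming problems.
\newblock \emph{Math. Program.}, 106:423--432, 2006.

\bibitem[Ery and Michel(2021)]{EM}
J.~Ery and L.~Michel.
\newblock Solving optimal stopping problems with deep Q-learning.
\newblock arXiv:2101.09682, 2021.

\bibitem[Goldberg and Chen(2018)]{GC}
D.~A. Goldberg and Y.~Chen.
\newblock Polynomial time algorithm for optimal stopping with fixed accuracy.
\newblock arXiv:1807.02227, 2018.

\bibitem[Gonon(2022)]{Gonon}
L.~Gonon.
\newblock Deep neural network expressivity for optimal stopping problems.
\newblock arXiv:2210.10443, 2022.

\bibitem[Grohs et~al.(2018)]{GHJW}
P.~Grohs, F.~Hornung, A.~Jentzen, and P.~von Wurstemberger.
\newblock A proof that artificial neural networks overcome the curse of dimensionality in the numerical approximation of Black--Scholes partial differential equations.
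\newblock arXiv:1809.02362, 2018.

\bibitem[Grohs et~al.(2023)]{GIJK}
P.~Grohs, S.~Ibragimov, A.~Jentzen, and S.~Koppensteiner.
\newblock Lower bounds for artificial neural network approximations: a proof that shallow neural networks fail to overcome the curse of dimensionality.
\newblock \emph{J. Complexity}, 77, 2023.

\bibitem[Hutzenthaler et~al.(2020)]{HJKN}
M.~Hutzenthaler, A.~Jentzen, T.~Kruse, and T.~A. Nguyen.
\newblock A proof that rectified deep neural networks overcome the curse of dimensionality in the numerical approximation of semilinear heat equations.
\newblock \emph{SN Partial Differ. Equ. Appl.}, 1:10, 2020.

\bibitem[Jentzen et~al.(2025)]{JKK}
A.~Jentzen, K.~Kleinberg, and T.~Kruse.
\newblock Deep neural networks can provably solve Bellman equations for Markov decision processes without the curse of dimensionality.
\newblock arXiv:2506.22851, 2025.

\bibitem[Lauri\`ere and Talbi(2025)]{LT}
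M.~Lauri\`ere and M.~Talbi.
\newblock Deep learning for the multiple optimal stopping problem.
\newblock arXiv:2512.22961, 2025.

\bibitem[Lund et~al.(1992)]{LFKN}
C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan.
\newblock Algebraic methods for interactive proof systems.
\newblock \emph{J. ACM}, 39(4):859--868, 1992.

\bibitem[Papadimitriou(1985)]{Papa}
C.~H. Papadimitriou.
\newblock Games against nature.
\newblock \emph{J. Comput. System Sci.}, 31(2):288--301, 1985.

\bibitem[Papadimitriou et~al.(2021)]{PPSW}
C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc.
\newblock Online stochastic max-weight bipartite matching: beyond prophet inequalities.
\newblock In \emph{Proceedings of the ACM Conference on Economics and Computation}, 2021.

\bibitem[Shamir(1992)]{Shamir}
A.~Shamir.
\newblock IP = PSPACE.
\newblock \emph{J. ACM}, 39(4):869--877, 1992.

\bibitem[Shen(1992)]{Shen}
A.~Shen.
\newblock IP = PSPACE: simplified proof.
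\newblock \emph{J. ACM}, 39(4):878--880, 1992.

\bibitem[Stockmeyer and Meyer(1973)]{SM}
L.~J. Stockmeyer and A.~R. Meyer.
\newblock Word problems requiring exponential time.
\newblock In \emph{Proceedings of STOC}, pages 1--9, 1973.

\bibitem[Vardi et~al.(2021)]{VRPS}
G.~Vardi, D.~Reichman, T.~Pitassi, and O.~Shamir.
\newblock Size and depth separation in approximating benign functions with neural networks.
\newblock In \emph{Proceedings of COLT}, 2021.

\end{thebibliography}
}
\end{document}
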